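# A short proof of the divisor-weighted ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny and Weber used Bourgain's circle method to prove that the divisor function is a good weight for the dominated and pointwise ergodic theorems in $L^p$, $p>1$. We deduce their theorem directly from the classical ergodic theorems, the spectral theorem and one application of Riesz–Thorin interpolation. The proof consists of an exact expansion in Ramanujan sums and one lemma. It identifies the limit, and it extends to the Piltz divisor functions $d_k$ for all $p>1$.

## 1. Introduction

Let $\tau$ be a measure-preserving transformation of a $\sigma$-finite measure space $(X,\mathcal A,\nu)$. It need not be invertible or ergodic. Write $Tf=f\circ\tau$, let $d(n)$ be the number of divisors of $n$, and put
$$
D_N=\sum_{n\le N}d(n),\qquad A_Nf=\frac1{D_N}\sum_{n\le N}d(n)\,T^nf .
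$$
Let $E_af$ be the almost everywhere limit of the Birkhoff averages of $f$ under $\tau^a$. With $\mu$ the Möbius function, set
$$
P_qf=\sum_{a\mid q}\mu(q/a)\,E_af .
$$

**Theorem 1.** *Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for every $f\in L^p(\nu)$,*
$$
\Big\|\sup_{N\ge1}|A_Nf|\Big\|_p\le C_p\|f\|_p .
$$
*Moreover, $A_Nf\to\sum_{q\ge1}q^{-1}P_qf$ almost everywhere and in $L^p$.*

This is the main theorem of Cuny and Weber [CW, Theorem 1.1], together with a formula for the limit. For $p=\infty$ the maximal inequality is trivial, and on a probability space almost everywhere convergence follows from the case $p=2$.

### Previous work

The proof in [CW, §§4–8] follows Bourgain [B] and Wierdl [W]. It transfers the problem to $\mathbb Z$ and estimates $\sum_{n\le N}d(n)e^{2\pi in\theta}$ on major and minor arcs. It then constructs smooth approximating multipliers, proves maximal inequalities for them, and bounds the approximation error. Convergence requires a separate oscillation inequality.

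Later work proves stronger or related statements with comparable or heavier tools.

- Giannitsi [G] proves sparse bounds for the maximal operator, using the circle method and Bourgain's multi-frequency maximal inequality.
- Kim [K] extends the method of [CW] to the Piltz functions $d_k$ and obtains pointwise convergence for $p>3/2$.
- Fornal and Krause [FK] prove a bilinear version for bounded functions, using Gowers norms and multi-frequency analysis.
- The related averages of $T^{a_1\cdots a_k}f$ over boxes are covered by the multi-parameter circle method of [BMSW] and [HKLMSW].

### What is new

The contribution of this paper is the proof. On $[1,N]$, the divisor function has a majorant of asymptotically the same mass which is *exactly* a combination of the Ramanujan sums $c_q$ with $q\le\sqrt N$. Lemma 2 gives a power saving, on average over $q$, for the maximal function with weight $c_q$ over all $N\ge q^{1+\eta}$.

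This range includes every modulus in the expansion, so there is no Fourier approximation error and there are no major or minor arcs. The saving is summable, so convergence follows term by term from Birkhoff's theorem. We use no transference, smooth cutoff, lacunary reduction, multi-frequency inequality or oscillation inequality. The only exponential sum we evaluate is the geometric series.

Several ingredients are old. The majorant comes from Dirichlet's hyperbola method, which [CW] use for their exponential sums. Finite Ramanujan expansions are classical; see [CM]. Grouping the moduli dyadically and interpolating an $L^2$ gain is standard since [B], and the gain from orthogonality between different moduli appears in [CW, §6]. Step 1 of Lemma 2 is an elementary substitute for the sampling argument of [W], and Step 2 is the spacing argument familiar from the large sieve. We do not use any result from these papers.

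The proof of Theorem 1 is complete at the end of Section 4. Section 5 extends it to $d_k$ for all $p>1$, which is the question about $d_k$ in [CW, Problem 9.4].

## 2. Notation and standard facts

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Functions are complex-valued. Implied constants may depend on $p$, $\eta$ and an arbitrarily small $\varepsilon>0$, and in Section 5 on $k$. They never depend on the system or on $f$.

Besides the Riesz–Thorin theorem, we use two textbook facts (see [Kr]).

**(E) The ergodic theorems of Birkhoff and Wiener.** Let $1<p<\infty$, $g\in L^p$ and $L\in\mathbb N$. The averages $\frac1m\sum_{j=0}^{m-1}T^{jL}g$ converge almost everywhere, and
$$
M_Lg=\sup_{m\ge1}\Big|\frac1m\sum_{j=0}^{m-1}T^{jL}g\Big|
\qquad\text{satisfies}\qquad \|M_Lg\|_p\le\frac p{p-1}\|g\|_p .
$$

**(S) The spectral theorem for an isometry.** For $f\in L^2$ there is a positive measure $\sigma$ on $\mathbb R/\mathbb Z$, of mass $\|f\|_2^2$, such that for all finite sums
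$$
\Big\|\sum_{n\ge1} z_nT^nf\Big\|_2^2=\int\Big|\sum_{n\ge1} z_ne(n\theta)\Big|^2d\sigma(\theta).
$$

From elementary number theory we use $d(n)\ll n^\varepsilon$ and
$$
h(x):=\sum_{a\le x}\frac1a=\log x+O(1)\quad(x\ge1),\qquad
D_N=\sum_{a\le N}\Big\lfloor \frac Na\Big\rfloor=N\log N+O(N).
$$

The Ramanujan sum
$$
c_q(n)=\sum_{1\le r\le q,\ (r,q)=1}e(rn/q)
$$
has period $q$. Reducing the fractions $r/a$ to lowest terms gives the first identity below, and Möbius inversion gives the second:
$$
a\,\mathbf 1_{a\mid n}=\sum_{q\mid a}c_q(n),\qquad
c_q(n)=\sum_{a\mid q}\mu(q/a)\,a\,\mathbf 1_{a\mid n}. \tag{1}
$$
The second identity shows that
$$
\frac1L\sum_{n\le L}|c_q(n)|\le d(q)\qquad(L\ge1). \tag{2}
$$
Together with (E), it also shows that for $f\in L^p$ and fixed $q$, as $N\to\infty$,
$$
R_{q,N}f:=\frac1N\sum_{n\le N}c_q(n)T^nf
=\sum_{a\mid q}\mu(q/a)\,\frac aN\sum_{b\le N/a}T^{ab}f
\longrightarrow P_qf\quad\text{a.e.} \tag{3}
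$$

## 3. The lemma

Only the case $\eta=1$ is needed for Theorem 1.

**Lemma 2.** *Let $1<p<\infty$ and $0<\eta\le1$, and put*
$$
R_q^*f=\sup_{N\ge q^{1+\eta}}|R_{q,N}f| .
$$
*There is $\delta=\delta(p,\eta)>0$ such that, for all integers $Q\ge1$ and all $f\in L^p$,*
$$
\frac1Q\sum_{Q\le q<2Q}\|R_q^*f\|_p\ll Q^{-\delta}\|f\|_p .
$$

*Proof.* Throughout, $q$ ranges over $Q\le q<2Q$. Put $H=\lfloor Q^{\eta/2}\rfloor$. We cut the sum defining $R_{q,N}f$ into blocks of length $L=qH$. Define
$$
g_q=\frac1L\sum_{n\le L}c_q(n)T^nf,\qquad
u_q=\frac1L\sum_{n\le L}|c_q(n)|\,T^n|f| .
$$
By (2),
$$
\|g_q\|_s\le\|u_q\|_s\le d(q)\|f\|_s\ll Q^\varepsilon\|f\|_s\qquad(1\le s\le\infty). \tag{4}
$$

**Step 1: periodicity removes the supremum.** Let $N\ge q^{1+\eta}$ and $m=\lfloor N/L\rfloor$. Since $q^{1+\eta}\ge qH^2=LH$, we have $m\ge H$. Since $L$ is a period of $c_q$,
$$
\sum_{n\le N}c_q(n)T^nf
=L\sum_{j=0}^{m-1}T^{jL}g_q+T^{mL}\sum_{n\le N-mL}c_q(n)T^nf .
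$$
Dividing by $N\ge mL$ gives
$$
R_q^*f\le M_Lg_q+\sup_{m\ge H}\frac1m T^{mL}u_q .
$$
The integral of the $p$-th power of the last term is at most
$$
\sum_{m\ge H}m^{-p}\|u_q\|_p^p\ll H^{1-p}\|u_q\|_p^p .
$$
Hence, by (E) and (4),
$$
\|R_q^*f\|_p\ll\|g_q\|_p+Q^\varepsilon H^{-(1-1/p)}\|f\|_p . \tag{5}
$$

**Step 2: the $g_q$ are small in $L^2$ on average.** Let
$$
F_q(\theta)=\frac1L\sum_{n\le L}c_q(n)e(n\theta).
$$
Insert the definition of $c_q$ and sum the geometric series. Since $L\ge QH$,
$$
|F_q(\theta)|\le\sum_{1\le r\le q,\ (r,q)=1}\min\Big(1,\frac1{QH\,\|\theta+r/q\|}\Big).
$$
Distinct reduced fractions in $(0,1]$ with denominators below $2Q$ are at least $1/(4Q^2)$ apart modulo $1$. So for each integer $j\ge0$, at most two of them satisfy $j\le4Q^2\|\theta+r/q\|<j+1$. As $H\le Q$, it follows that
$$
\sum_q|F_q(\theta)|\le2+2\sum_{j=1}^{2Q^2}\frac{4Q}{Hj}\ll\frac{Q^{1+\varepsilon}}H .
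$$
Also $|F_q(\theta)|\le d(q)\ll Q^\varepsilon$ by (2). Therefore (S) gives, for every $f\in L^2$,
$$
\frac1Q\sum_q\|g_q\|_2^2=\frac1Q\int\sum_q|F_q|^2\,d\sigma\ll\frac{Q^{2\varepsilon}}H\|f\|_2^2 . \tag{6}
$$

**Step 3: interpolation.** Give $Y=X\times\{Q,\dots,2Q-1\}$ the product of $\nu$ and the uniform probability measure. Consider the linear map $f\mapsto(g_q)_q$ from $L^s(X)$ to $L^s(Y)$. By (4), its norm is $\ll Q^\varepsilon$ for $s=1$ and $s=\infty$. By (6), its norm is $\ll Q^\varepsilon H^{-1/2}$ for $s=2$.

Put $\kappa=\min(1/p,\,1-1/p)$. Hölder's inequality and the Riesz–Thorin theorem give
$$
\frac1Q\sum_q\|g_q\|_p\le\Big(\frac1Q\sum_q\|g_q\|_p^p\Big)^{1/p}\ll Q^\varepsilon H^{-\kappa}\|f\|_p .
$$
Now average (5) over $q$ and use $H\ge Q^{\eta/2}/2$. The lemma follows for any $0<\delta<\eta\kappa/2$. $\qquad\blacksquare$

## 4. Proof of Theorem 1

Take $\eta=1$ and sum Lemma 2 over $Q=1,2,4,\dots$. This shows that
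$$
Gf:=\sum_{q\ge1}\frac{R_q^*f}{q}\qquad\text{satisfies}\qquad\|Gf\|_p\ll\|f\|_p . \tag{7}
$$

**The majorant.** Put
$$
w_N(n)=2\sum_{a\le\sqrt N}\mathbf 1_{a\mid n},\qquad
B_Nf=\frac1{D_N}\sum_{n\le N}w_N(n)T^nf .
$$
Let $n\le N$. In each ordered factorization $n=ab$, at least one factor is at most $\sqrt N$. The weight $w_N(n)$ counts the factorization twice if both factors are at most $\sqrt N$, and once otherwise. Hence
$$
d(n)\le w_N(n)\quad(n\le N),\qquad
\gamma_N:=\frac1{D_N}\sum_{n\le N}\big(w_N(n)-d(n)\big)\longrightarrow0, \tag{8}
$$
because $\gamma_N=\lfloor\sqrt N\rfloor^2/D_N$.

The first identity in (1) gives the exact formula
$$
B_Nf=\sum_{q\le\sqrt N}\lambda_N(q)\,R_{q,N}f,\qquad
\lambda_N(q)=\frac{2N}{D_N}\sum_{a\le\sqrt N,\ q\mid a}\frac1a=\frac{2N\,h(\sqrt N/q)}{q\,D_N}. \tag{9}
$$
Here $0\le\lambda_N(q)\ll1/q$ uniformly in $N$, and $\lambda_N(q)\to1/q$ for each fixed $q$. Every $q$ in (9) satisfies $N\ge q^2$, so the $q$-th term of (9) is $O(R_q^*f/q)$, uniformly in $N$.

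**The maximal inequality.** By (8) and (9),
$$
|A_Nf|\le B_N|f|\ll G|f|\qquad\text{for all }N.
$$
Now apply (7).

**Convergence.** By (7), the series defining $Gf$ converges almost everywhere. By (3) and dominated convergence for series, we may therefore pass to the limit term by term in (9):
$$
B_Nf\longrightarrow\sum_{q\ge1}\frac{P_qf}q\quad\text{a.e.}
$$
It remains to compare $A_N$ with $B_N$. For $K>0$ let $f_K=|f|\mathbf 1_{\{|f|>K\}}$, so that $|f|\le K+f_K$. By (8),
$$
|B_Nf-A_Nf|\le K\gamma_N+B_Nf_K .
$$
Consequently
$$
\Big\|\limsup_{N\to\infty}|B_Nf-A_Nf|\Big\|_p\ll\|Gf_K\|_p\ll\|f_K\|_p .
$$
The right side tends to $0$ as $K\to\infty$. Thus $A_Nf$ has the same almost everywhere limit as $B_Nf$. Convergence in $L^p$ follows from the maximal inequality and dominated convergence. $\qquad\blacksquare$

## 5. The Piltz divisor functions

Let $d_k(n)$ be the number of ordered factorizations of $n$ into $k$ positive integers. Let $\rho_k(q)$ be the proportion of tuples in $(\mathbb Z/q\mathbb Z)^{k-1}$ whose product is $0$. In particular, $\rho_2(q)=1/q$.

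**Theorem 3.** *For every $k\ge2$ and $1<p<\infty$, Theorem 1 holds with $d_k$ in place of $d$. The constant depends only on $p$ and $k$, and the limit is $\sum_{q\ge1}\rho_k(q)P_qf$.*

*Proof.* Put $l=k-1$ and $\eta=1/l$. Now $D_N=\sum_{n\le N}d_k(n)$, and we use the elementary asymptotic $D_N\sim N(\log N)^l/l!$. For $\mathbf a\in\mathbb N^l$ write $\pi(\mathbf a)=a_1\cdots a_l$, and define
$$
\Omega_N=\{\mathbf a\in\mathbb N^l:\ \pi(\mathbf a)\max_ia_i\le N\},\qquad
w_N(n)=k\sum_{\mathbf a\in\Omega_N}\mathbf 1_{\pi(\mathbf a)\mid n}.
$$
Define $B_N$ from $w_N$ as before. By (1),
$$
B_Nf=\sum_q\lambda_N(q)R_{q,N}f,\qquad
\lambda_N(q)=\frac{kN}{D_N}\sum_{\mathbf a\in\Omega_N,\ q\mid\pi(\mathbf a)}\frac1{\pi(\mathbf a)} .
$$
We check the four properties used in Section 4.

*(i) $\lambda_N(q)=0$ unless $N\ge q^{1+\eta}$.* This holds because $\max_ia_i\ge\pi(\mathbf a)^{1/l}$.

*(ii) $\lambda_N(q)\ll q^{\varepsilon-1}$.* If $q\mid\pi(\mathbf a)$, then $q=q_1\cdots q_l$ for some $q_i\mid a_i$. So the sum over $\mathbf a$ is at most $d_l(q)h(N)^l/q$, and $d_l(q)\le d(q)^l\ll q^\varepsilon$.

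*(iii) $\lambda_N(q)\to\rho_k(q)$ for fixed $q$.* For $0\le\alpha<\beta\le1$, the sum of $1/a$ over $N^\alpha\le a\le N^\beta$ in a given residue class modulo $q$ equals $q^{-1}(\beta-\alpha)\log N+O(1)$. In the coordinates $t_i=\log a_i/\log N$, the set $\Omega_N$ corresponds to the fixed polytope
$$
\Delta=\{t\in[0,1]^l:\ t_1+\dots+t_l+\max_it_i\le1\}.
$$
Approximate $\Delta$ from inside and outside by finite unions of boxes. It follows that the sum of $1/\pi(\mathbf a)$ over those $\mathbf a\in\Omega_N$ in a given class of $(\mathbb Z/q\mathbb Z)^l$ is asymptotic to $q^{-l}\operatorname{vol}(\Delta)(\log N)^l$.

The polytope $\Delta$ is the part of the standard simplex on which the last of the $k$ barycentric coordinates $t_1,\dots,t_l,1-\sum_it_i$ is largest. By symmetry its volume is $1/(k\cdot l!)$. Summing over the $\rho_k(q)q^l$ classes with product $0$ proves (iii).

*(iv) Statement (8) holds for $d_k$.* Let $n\le N$. By symmetry, in at least $d_k(n)/k$ of the factorizations of $n$ the last factor is a largest one. Deleting it gives distinct tuples $\mathbf a\in\Omega_N$ with $\pi(\mathbf a)\mid n$. Hence $d_k(n)\le w_N(n)$. Also $\sum_{n\le N}w_N(n)\le\lambda_N(1)D_N$, so $0\le\gamma_N\le\lambda_N(1)-1\to0$ by (iii).

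Finally, choose $\varepsilon<\delta(p,\eta)$. By Lemma 2, the function $Gf=\sum_qq^{\varepsilon-1}R_q^*f$ satisfies $\|Gf\|_p\ll\|f\|_p$. The proofs of the maximal inequality and of convergence in Section 4 now apply word for word, with $\rho_k(q)$ as the limit of $\lambda_N(q)$. $\qquad\blacksquare$
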